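\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\title[Closed magnetic geodesics from a single homology class]{Infinitely many closed magnetic geodesics on non-compact manifolds from a single homology class}
\author{Claude}
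\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an exact magnetic flow on a complete non-compact $m$-manifold without close conjugate points at infinity, at an energy above the Ma\~n\'e critical value of the universal cover. We prove that one non-zero rational homology class of degree at least $m$, in one component of the free loop space, forces infinitely many closed orbits in the powers of that component. The component has to be aperiodic, which for a residually finite fundamental group just means of infinite order. The bounds on the degree and on the energy are optimal. We also obtain a non-compact version of the Bangert--Hingston theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of periodic orbits on a given energy level of an exact magnetic flow over a non-compact manifold. Over a closed manifold, variational methods apply directly at high energies, see~\cite{Co}. Over an open one, minimax sequences may leave every compact set. Even for geodesics one then needs assumptions on the topology and on the ends~\cite{Th,Ba,BG}.

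Let $(M,\langle\cdot,\cdot\rangle)$ be a connected, complete, non-compact Riemannian manifold of dimension $m\ge2$, and let $\theta$ be a smooth $1$-form on $M$. Define the Lorentz force $Y$ by $\langle Yu,v\rangle=-d\theta(u,v)$. A \emph{magnetic geodesic} is a solution of $\nabla_t\dot\gamma=Y\dot\gamma$, the Euler--Lagrange equation of $L(x,v)=\frac12|v|^2+\theta_x(v)$. Its \emph{energy} $\frac12|\dot\gamma|^2$ is constant. The Ma\~n\'e critical value $c_u(L)\in[0,\infty]$ is the infimum of the numbers $k$ such that $\int_0^T(L(\gamma,\dot\gamma)+k)\,dt\ge0$ for all contractible closed curves $\gamma:[0,T]\to M$. Closed magnetic geodesics are \emph{geometrically distinct} if they trace different orbits in $TM$.

Minimizing the action of $L+\la^2/2$ over the duration of a curve gives
\begin{equation}\label{e:A}
\A_\la(x)=\la\|\dot x\|+\int_x\theta,\qquad x\in W^{1,2}([0,1],M),
\end{equation}
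where $\|\cdot\|$ is the $L^2$-norm. A magnetic geodesic arc of speed $\la>0$, rescaled to $[0,1]$, is a critical point of $\A_\la$ among curves with the same end points. We call the arc \emph{free of conjugate points} if the Hessian at this critical point is positive definite. For $\theta=0$ this is the usual notion.

Let $K(x)$ be the largest sectional curvature at $x$, and let $\Lambda M$ be the free loop space. Benci and Giannoni~\cite{BG} found a closed geodesic when $\limsup_{x\to\infty}K(x)\le0$ and $H_q(\Lambda M)\neq0$ for some $q>2m$. Asselle and Mazzucchelli~\cite{AM1} lowered the bound to $q>m$ and replaced the curvature condition by the absence of close conjugate points at infinity. They also obtained infinitely many closed geodesics when the Betti numbers of $\Lambda M$ in degrees $q>m$ are unbounded.

The magnetic case is due to Gong~\cite{Go}. He assumes that $k>c_u(L)$, that $\theta$ is bounded, and that
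\begin{equation}\label{e:decay}
\limsup_{x\to\infty}K(x)\le0,\qquad\lim_{x\to\infty}|d\theta_x|=\lim_{x\to\infty}|(\nabla d\theta)_x|=0.
\end{equation}
He finds a closed orbit of energy $k$ in a free homotopy class $\al$ if the lengths of the loops in $\al$ have a positive infimum $l_\al$, and the component $\Lambda_\al M$ has homology in a degree $q>2m+1$. His main theorem gives infinitely many orbits if these two conditions hold for \emph{every} power $\al^j$, with the same $q$.

Both multiplicity theorems thus start from infinitely many homology classes. We show that one class is enough.

\subsection{Main results}
Let $\K$ be a field. We use the following conditions.
\begin{itemize}
\item[(A)] $H_q(\Lambda_\al M;\K)\ne0$ for some $q\ge m$.
\item[(B)] $k>c_u(L)$, and for every $\ell>0$ there are a compact set $D\subset M$ and $\eps>0$ such that all magnetic geodesic arcs in $M\setminus D$ of length at most $\ell$ and energy in $[k-\eps,k+\eps]$ are free of conjugate points.
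\end{itemize}
For $\theta=0$, (B) is the hypothesis of~\cite{AM1}. By Lemma~\ref{l:decay}, \eqref{e:decay} implies (B) for every $k>c_u(L)$. We never assume that $\theta$ is bounded or that $l_\al>0$.

\begin{thm}\label{t:1}
Under {\rm(A)} and {\rm(B)}, a non-trivial class $\al$ contains a closed magnetic geodesic of energy $k$.
\end{thm}

Call $\al$ \emph{aperiodic} if for every $n\in\N$ the set of classes $\{\al^{nj}\mid j\in\N\}$ is infinite. This holds if the powers of $\al$ are pairwise different. It also holds if $\al$ has infinite order and $\pi_1(M)$ is residually finite. Indeed, the orders of an element of infinite order in the finite quotients then have arbitrarily many divisors, and elements with different orders in a quotient are not conjugate.

Here is the main theorem.

\begin{thm}\label{t:2}
Assume {\rm(B)}. Let $\al$ be aperiodic and satisfy {\rm(A)} for a field of characteristic zero or greater than $m$. Then the classes $\al^j$, $j\in\N$, together contain infinitely many geometrically distinct closed magnetic geodesics of energy $k$.

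For an arbitrary field and an arbitrary class $\al$, the same conclusion holds if there is a $q>m$ such that $H_q(\Lambda_\beta M;\K)\neq0$ for infinitely many different classes $\beta$ among the powers of $\al$.
\end{thm}

\begin{rmk}
The conclusion of \cite[Theorem~2]{Go} is phrased as an alternative about non-iterated orbits. Its proof treats different powers of $\al$ as different classes, and rules out that the orbits in these classes are iterates of finitely many. Understood in this way, that theorem is contained in the second and easier part of Theorem~\ref{t:2}.
\end{rmk}

\begin{rmk}
Theorem~\ref{t:1} and the first part of Theorem~\ref{t:2} fail for $q=m-1$, and they fail throughout the range $0<k\le c_u(L)$. Theorem~\ref{t:2} also fails if ``aperiodic'' is weakened to ``non-trivial''. See Appendix~\ref{a:ex}.
\end{rmk}

Condition (A) can be replaced by conditions on $M$ itself. Let $X$ be the universal cover of $M$, and let $a$ be a deck transformation representing $\al$. A module is \emph{residually finite} if its submodules of finite index intersect in zero.

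\begin{thm}\label{t:3}
Assume {\rm(B)} and let $\al$ be aperiodic. The conclusion of Theorem~\ref{t:2} holds in each of the following cases.
\begin{itemize}
\item[(a)] For some $j\ge2$ and some prime $p>m$, a positive power of $a$ fixes a non-zero element of $\pi_j(X)\otimes\Fp$. This is so, for instance, if some $\pi_j(M)$ with $j\ge2$ is an infinite finitely generated group.
\item[(b)] For some prime $p$, the $\Fp[a^{\pm1}]$-module $\widetilde H_*(X;\Fp)$ is non-zero and residually finite.
\end{itemize}
\end{thm}

\begin{cor}\label{c:BH}
Assume {\rm(B)}. Suppose that $M$ has the homotopy type of a finite complex, that $M$ is not aspherical, and that $\pi_1(M)$ is virtually polycyclic (for example $\Z$). Then the conclusion of Theorem~\ref{t:2} holds for every class $\al$ of infinite order.
\end{cor}

To our knowledge these results are new for $\theta=0$ as well. On closed manifolds, results of the type of Theorem~\ref{t:3} go back to Bangert and Hingston~\cite{BH}; see also \cite{Ta,SZ}. There one uses minimax classes of low degree and a theorem of Bangert and Klingenberg~\cite{BK}. Here classes of low degree can escape to infinity, and the non-compact version of that theorem in~\cite{AM2} covers only local homology of maximal degree.

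We argue differently. If there are only finitely many orbits, the components $\Lambda_{\al^n}M$, with finitely many exceptions, have no cells in a long range of dimensions above $m$. We pass to coverings $E(a^n)$ of these components, such that $E(a^n)$ is the fixed point set of an action of $\Z/p$ on $E(a^{np})$. Because of the gap, Smith theory shows that this inclusion is injective on equivariant homology in degree $m$. On the other hand, we prove that it vanishes on reduced equivariant homology in all degrees below $p$. For earlier uses of equivariant homology and Smith theory in the search for closed orbits, see \cite{Hi,Sh}.

Two cases remain open. We do not know whether (A) suffices in characteristic $0<p\le m$ when $H_*(X;\Fp)$ is not residually finite. Nor do we treat classes of infinite order which are not aperiodic; the results of~\cite{SZ} for arbitrary metrics on closed manifolds carry a restriction of the same kind.

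\section{Preliminaries}

From now on we assume (B), except in Lemma~\ref{l:decay} and in the appendices. Put $\la=\sqrt{2k}$, $\la_0=\sqrt{2c_u(L)}<\la$ and $\A=\A_\la$.

\subsection{The functional setting}
We regard $\Lambda_\beta M$ as a component of the Hilbert manifold $W^{1,2}(\R/\Z,M)$, with the complete metric $\int(|\xi|^2+|\nabla_t\xi|^2)\,dt$. If $\beta$ is non-trivial, $\A$ is smooth on $\Lambda_\beta M$. It is invariant under time shifts, and $\A(x^n)=n\A(x)$ for the iterates $x^n(t)=x(nt)$.

\begin{lem}\label{l:coercive}
There is a constant $C_\beta$ such that $\A(x)\ge(\la-\la_0)\|\dot x\|-C_\beta$ on $\Lambda_\beta M$.
\end{lem}

\begin{proof}
Write $l(\cdot)$ for length. Running through a contractible loop $y$ at constant speed and optimizing the speed, we get $\la_0l(y)+\int_y\theta\ge0$ from the definition of $c_u(L)$. Fix $x_0\in\Lambda_\beta M$. For $x\in\Lambda_\beta M$ there is a path $\delta$ such that $\delta x^n\delta^{-1}x_0^{-n}$ is contractible for all $n$. Apply the inequality to this loop, divide by $n$ and let $n\to\infty$. This gives
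\[
\int_x\theta\ge-\la_0l(x)-\la_0l(x_0)+\int_{x_0}\theta .
\]
Since $l(x)\le\|\dot x\|$, the lemma follows.
\end{proof}

\subsection{The first and second variations}
For vector fields $\xi$ along $x$ which are periodic or vanish at both ends,
\begin{equation}\label{e:first}
d\A(x)\xi=\frac{\la}{\|\dot x\|}\int_0^1\langle\dot x,\nabla_t\xi\rangle\,dt+\int_0^1d\theta(\xi,\dot x)\,dt .
\end{equation}
So the critical points of $\A$ on $\Lambda_\beta M$ are the closed magnetic geodesics of energy $k$ in the class $\beta$, rescaled to period one.

Let $x$ be a magnetic geodesic of speed $\la$ and length $l$. Let $e$ be its unit tangent, and take derivatives and integrals with respect to arc length, so that $\la e'=Ye$. Differentiating twice along $\exp_x(r\xi)$ gives
\begin{equation}\label{e:second}
d^2\A(x)(\xi,\xi)=\mathcal I(\xi)+\la\Big[\int\langle\xi',e\rangle^2-\frac1l\Big(\int\langle\xi',e\rangle\Big)^2\Big],
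\end{equation}
where
\[
\mathcal I(\xi)=\int\Big(\la\big(|\xi'|^2-\langle\xi',e\rangle^2-\langle R(\xi,e)e,\xi\rangle\big)+(\nabla_\xi d\theta)(\xi,e)+d\theta(\xi,\xi')\Big).
\]
The bracket in \eqref{e:second} is non-negative, and it vanishes if $\langle\xi',e\rangle$ is constant. The form $\mathcal I$ is the second variation of $\la\,l(x)+\int_x\theta$. This functional does not depend on the parametrization, so $\mathcal I(\xi+fe)=\mathcal I(\xi)$ for all functions $f$ satisfying the boundary condition.

\begin{lem}\label{l:decay}
Condition \eqref{e:decay} implies {\rm(B)} for every $k>c_u(L)$.
\end{lem}

\begin{proof}
Suppose that $K$, $|d\theta|$ and $|\nabla d\theta|$ are at most $\delta$ along an arc of speed $\mu$ and length at most $\ell$. Let $\xi$ vanish at the ends. Then $\int|\xi|^2\le\ell^2\int|\xi'|^2$ and $\int\langle\xi',e\rangle=-\int\langle\xi,e'\rangle$, with $|e'|\le\delta/\mu$. By \eqref{e:second},
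\[
d^2\A_\mu(\xi,\xi)\ge\big(\mu-\mu\delta\ell^2-\delta\ell^2-\delta\ell-\delta^2\ell^2/\mu\big)\int|\xi'|^2 .
\]
The factor is positive for small $\delta$, uniformly for $\mu$ near $\la$.
\end{proof}

We write $\ind(x)$ for the Morse index of a critical point, and $\ind^*(x)$ for the index plus the dimension of the kernel of the Hessian.

\subsection{The penalized functional}\label{s:pen}
We modify the penalization of~\cite{BG} in two ways. It is applied at $N$ equally spaced times, to make it invariant under the group $C_N$ of time shifts by multiples of $1/N$. It also recedes to infinity as the level rises, so that one functional serves for all levels.

Fix a non-trivial class $\beta$ and $N\in\N$. Let $f_s:M\to[0,\infty)$, $s\in\R$, be a smooth family of proper functions, non-increasing in $s$. Put $P_s(x)=\sum_{i=1}^Nf_s(x(i/N))$, and define $F:\Lambda_\beta M\to\R$ by
\begin{equation}\label{e:F}
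F(x)=s\iff\A(x)+P_s(x)=s .
\end{equation}
The function $s\mapsto s-P_s(x)$ has derivative at least $1$. Hence $F$ is well defined, smooth and $C_N$-invariant. Moreover $F\ge\A$, $\{F\le s\}=\{\A+P_s\le s\}$, and
\begin{equation}\label{e:dF}
(1-\partial_sP_s(x))\,dF(x)=d(\A+P_s)(x),\qquad s=F(x).
\end{equation}
At a critical point the Hessians of $F$ and $\A+P_s$ differ by the same positive factor. They are compact perturbations of positive multiples of the identity, because every term other than $\la\|\dot x\|^{-1}\int|\nabla_t\xi|^2$ has finite rank or contains at most one derivative of $\xi$.

We now choose the family. For $s\in\R$ let $\ell(s)$ be the least positive integer not smaller than $(s+C_\beta)/(\la-\la_0)$. By Lemma~\ref{l:coercive}, $\|\dot x\|\le\ell(s)$ on $\{\A\le s\}$. By (B), for each $\ell\in\N$ there are a non-empty compact set $D_\ell$ and $\eps_\ell\in(0,\la)$ such that magnetic geodesic arcs in $M\setminus D_\ell$ of length at most $\ell$ and speed within $\eps_\ell$ of $\la$ are free of conjugate points. As $M$ is complete, there is a smooth proper function $h\ge0$ with $|\nabla h|\le1$. Choose a smooth non-decreasing function $r(s)$ and a smooth non-increasing function $\eps(s)>0$ with
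\[
r(s)>\ell(s)+\max_{D_{\ell(s)}}h,\qquad N\eps(s)\le\eps_{\ell(s)}.
\]
Let $\chi$ be smooth, unbounded and zero on $(-\infty,0]$, with $0\le\chi'\le1$. Put
\begin{equation}\label{e:fs}
f_s=\eps(s)\,\chi(h-r(s)).
\end{equation}
For $N=1$ and $\theta=0$, the index bound in the next lemma is that of~\cite{AM1}.

\begin{lem}\label{l:dich}
With the choice \eqref{e:fs}, let $x$ be a critical point of $F$. Then $F=\A$ near $x$, or else $\ind^*(x)\le Nm$.
\end{lem}

\begin{proof}
Let $s=F(x)$ and $\ell=\ell(s)$. If $h(x(i/N))<r(s)$ for all $i$, then $F=\A$ near $x$. Otherwise $x$ avoids $D_\ell$, since its length is at most $\ell$.

Let $x_i$ be the restriction of $x$ to $[\frac{i-1}N,\frac iN]$, rescaled to $[0,1]$. By \eqref{e:first} and \eqref{e:dF}, $|\dot x|$ has a constant value $v_i$ on this interval, and
\begin{equation}\label{e:corner}
\frac{\la}{\|\dot x\|}\big(\dot x^+-\dot x^-\big)(i/N)=\nabla f_s(x(i/N)).
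\end{equation}
Put $\la_i=\la v_i/\|\dot x\|$ for $1\le i\le N$. Then $\sum\la_i^2=N\la^2$ and $|\la_{i+1}-\la_i|\le\eps(s)$, so $|\la_i-\la|\le\eps_\ell$. By \eqref{e:first}, $x_i$ is a rescaled magnetic geodesic of speed $\la_i$. Hence it is free of conjugate points.

For any loop $y$ with pieces $y_i$ we have $\|\dot y\|^2=N\sum\|\dot y_i\|^2$. The Cauchy--Schwarz inequality gives $\A(y)\ge\sum_i\A_{\la_i}(y_i)$, with equality at $y=x$. So the Hessian of $\A+P_s$ is positive definite on the fields that vanish at all times $i/N$. These form a subspace of codimension $Nm$.
\end{proof}

\section{The Palais--Smale condition}

\begin{prop}\label{p:PS}
Every functional $F$ of the form \eqref{e:F} is bounded below and satisfies the Palais--Smale condition on each sublevel set. In particular this applies to $\A(x)+f(x(0))$ for a smooth proper function $f\ge0$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:coercive}, $F\ge-C_\beta$. On $\{F\le s\}$ we have $\|\dot x\|\le\ell(s)$ and $f_s(x(0))\le s+C_\beta$. So these loops lie in one compact subset of $M$. As they are not contractible, their lengths have a positive lower bound.

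Let $F(x_n)=s_n\le s$ and $dF(x_n)\to0$. The factor in \eqref{e:dF} is bounded, so $d(\A+P_{s_n})(x_n)\to0$. The rest is standard. Embed $M$ isometrically in a Euclidean space, and let $\Pi(z)$ be the orthogonal projection onto $T_zM$. A subsequence of $x_n$ converges to a loop $x$, uniformly and weakly in $W^{1,2}$. The fields $\xi_n=\Pi(x_n)(x_n-x)$ are bounded in $W^{1,2}$ and tend to zero uniformly. Hence \eqref{e:first} gives $\int\langle\dot x_n,\dot\xi_n\rangle\,dt\to0$. Also $\dot\xi_n-\Pi(x_n)(\dot x_n-\dot x)\to0$ in $L^2$. Therefore $\int\langle\dot x_n,\dot x_n-\dot x\rangle\,dt\to0$, and the convergence is strong.
\end{proof}

\section{Morse theory}

\subsection{Twisted loop spaces}
For a deck transformation $b$ of $X$ representing the class $\beta$, let
\[
E(b)=\{x:\R\to X\mid x(t+1)=b\,x(t)\}.
\]
The paths may be taken continuous or locally $W^{1,2}$; this does not affect the homotopy type. Evaluation at $0$ gives a fibration $\Omega X\to E(b)\to X$. The space $E(b)$ is a connected regular covering of $\Lambda_\beta M$, whose deck group is the centralizer of $b$.

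Let $p$ be a prime. The formula $(\tau x)(t)=b^{-1}x(t+1/p)$ defines an action of $C_p=\langle\tau\rangle$ on $E(b^p)$, which covers the time shifts on $\Lambda_{\beta^p}M$. We identify its fixed point set with $E(b)$ through $x\mapsto x(p\,\cdot)$. The symbol $H_*^{C_p}$ denotes Borel equivariant homology with coefficients in $\Fp$.

\subsection{Cell decompositions}
For a critical point $x$ of a $C_N$-invariant functional, let $\ind_0(x)$ be the index of the Hessian on the vectors fixed by the stabilizer of $x$. For $\A$ and $N=p$, this is $\ind(c)$ if $x=c^p$, and $\ind(x)$ if $x$ is not a $p$-th iterate.

The next lemma is an equivariant form of the Marino--Prodi perturbation; compare \cite{MP,Vi}. A proof is given in Appendix~\ref{a:MP}.

\begin{lem}\label{l:MP}
Let $F$ be of the form \eqref{e:F}. There is a smooth $C_N$-invariant functional $F'$ with $|F'-F|\le1$ which satisfies the Palais--Smale condition on sublevel sets and has only non-degenerate critical points. For each critical point $y$ of $F'$ there is a critical point $x$ of $F$ with $|F'(y)-F(x)|\le2$ and
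\[
\ind_0(x)\le\ind_0(y)\le\ind(y)\le\ind^*(x).
\]
\end{lem}

\begin{prop}\label{p:cells}
{\rm(i)} If $\beta$ is non-trivial, then $\Lambda_\beta M$ is homotopy equivalent to a CW complex with the following property for every $j>m$. Let $\mathcal O_j$ be the set of critical points $x\in\Lambda_\beta M$ of $\A$ with $\ind(x)\le j\le\ind^*(x)$. There are no $j$-cells if $\mathcal O_j$ is empty, and finitely many if $\A$ is bounded on $\mathcal O_j$.

{\rm(ii)} Suppose that $\beta^p$ is non-trivial, $j>pm$ and $H_j^{C_p}(E(b^p),E(b))\ne0$. Then $\A$ has a critical point $x\in\Lambda_{\beta^p}M$ with $\ind_0(x)\le j\le\ind^*(x)$.
\end{prop}

\begin{proof}
Take $F$ as in \eqref{e:fs}, with $N=1$ in (i), and with $N=p$ and the class $\beta^p$ in (ii). Let $F'$ be given by Lemma~\ref{l:MP}. It is bounded below and has finitely many critical points in each sublevel set. By equivariant Morse theory~\cite[\S4]{Wa}, a sublevel set just above a critical value deformation retracts equivariantly onto the union of a sublevel set just below it and the discs $D(V_y)$. Here $y$ runs over the critical points of that level, and $V_y$ is the negative eigenspace at $y$. Together with Lemma~\ref{l:dich}, this proves (i).

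For (ii), lift the retractions and the discs to $E(b^p)$. The groups $H^{C_p}_*(Z,Z^{C_p})$ form a homology theory on $C_p$-spaces $Z$. A free orbit of lifted discs contributes to it only in degree $\dim V_y$. An invariant lifted disc contributes
\[
H^{C_p}_*\big(D(V_y),\,\partial D(V_y)\cup D(V_y^{C_p})\big).
\]
This pair is built from free orbits of cells of dimensions between $\dim V_y^{C_p}+1$ and $\dim V_y$. So the hypothesis implies $\ind_0(y)\le j\le\ind(y)$ for some $y$. Now apply Lemmas~\ref{l:MP} and~\ref{l:dich}.
\end{proof}

\section{The Morse index under iteration}

We need only a weak form of Bott's iteration theory, and we prove it directly.

\begin{lem}\label{l:iter}
Let $c$ be a critical point of $\A$. Either $\ind^*(c^n)\le m$ for all $n$, or $\ind(c^n)\to\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $l$ be the length of $c$, and suppose that $\ind^*(c^j)>m$. Then there is a field $\xi\neq0$ on $[0,jl]$, vanishing at the ends, with $d^2\A(\xi,\xi)\le0$. It is not tangential, since $d^2\A(fe,fe)=\la\int f'^2$. So its normal part $\xi^\perp$ is non-zero, and $\mathcal I(\xi^\perp)\le0$.

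Extend $\xi^\perp$ by zero to $[0,(j+1)l]$. Suppose that $\mathcal I\ge0$ on the normal fields on this interval which vanish at the ends. Then $\xi^\perp$ is in the null space of $\mathcal I$, so it solves a linear second order differential equation. This is impossible, as it vanishes on a subinterval. Hence $\mathcal I(\eta)<0$ for some such field $\eta$.

Along $c^n$ there are $\lfloor n/(j+1)\rfloor$ translates of $\eta$ with non-overlapping supports, and $\mathcal I$ is negative definite on their span. For $\zeta$ in the span there is a unique periodic function $f$ with $f(0)=0$ such that $\langle(\zeta+fe)',e\rangle$ is constant, and $f$ depends linearly on $\zeta$. By \eqref{e:second}, $d^2\A$ takes the value $\mathcal I(\zeta)$ on $\zeta+fe$. Thus $\ind(c^n)\ge\lfloor n/(j+1)\rfloor$.
\end{proof}

The multiplicity theorems will be proved by refuting the following hypothesis, in which $\al$ has infinite order.
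\begin{itemize}
\item[(H)] The classes $\al^j$, $j\in\N$, together contain only finitely many geometrically distinct closed magnetic geodesics of energy $k$.
\end{itemize}

\begin{prop}\label{p:gap}
Assume {\rm(H)}. For every $Q\in\N$ and every prime $p$ there is a finite set $\mathcal S$ of free homotopy classes such that the following holds for all $n\in\N$.
\begin{itemize}
\item[(i)] $\Lambda_{\al^n}M$ is homotopy equivalent to a CW complex with finitely many cells in the dimensions $m<j\le Q$, and with none if $\al^n\notin\mathcal S$.
\item[(ii)] If $\al^{np}\notin\mathcal S$, then $H^{C_p}_j(E(a^{np}),E(a^n))=0$ for $pm<j\le Q$.
\end{itemize}
\end{prop}

\begin{proof}
Up to time shift, the critical points of $\A$ in the classes $\al^j$ are iterates of finitely many non-iterated ones $c_1,\dots,c_r$. By Lemma~\ref{l:iter} there is a $\nu_0$ such that each $c_i$ satisfies either $\ind^*(c_i^\nu)\le m$ for all $\nu$, or $\ind(c_i^\nu)>Q$ for all $\nu\ge\nu_0$. In the second case $\ind_0(c_i^\nu)>Q$ for $\nu\ge p\nu_0$. Let $\mathcal S$ consist of the classes of the loops $c_i^\nu$ with $\nu\le p\nu_0$, and apply Proposition~\ref{p:cells}.
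\end{proof}

\section{The topology of twisted loop spaces}

\subsection{Non-vanishing of homology}

\begin{lem}\label{l:acyclic}
If {\rm(A)} holds, then $\widetilde H_*(E(a);\K)\ne0$.
\end{lem}

\begin{proof}
Let $Z$ be the centralizer of $a$. If $E(a)$ is $\K$-acyclic, the classifying map $\Lambda_\al M=E(a)/Z\to BZ$ is an isomorphism on homology with coefficients in $\K$. By evaluation it factors through $X/Z$. This is a connected non-compact $m$-manifold, so it has no homology in degrees $q\ge m$.
\end{proof}

Fix a prime $p$. Let $d(b)\in\N\cup\{\infty\}$ be the least degree in which $\widetilde H_*(E(b);\Fp)$ is non-zero.

\begin{lem}\label{l:powers}
We have $d(b^n)\le d(b)$ for all $n\in\N$. If $b$ fixes a non-zero element of some $\pi_j(X)\otimes\Fp$, then $d(b)<\infty$.
\end{lem}

\begin{proof}
We use the following facts about the functorial $p$-completion $X\to\widehat X$ of a simply connected space \cite[Chapter~VI]{BoK}. It is an isomorphism on mod $p$ homology, and $\widehat X$ is simply connected. There are split exact sequences
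\[
0\to\Ext(\Z/p^\infty,\pi_jX)\to\pi_j\widehat X\to\Hom(\Z/p^\infty,\pi_{j-1}X)\to0,
\]
so that $\pi_jX\otimes\Fp$ injects into $\pi_j\widehat X\otimes\Fp$. The groups $B=\pi_j\widehat X$ satisfy $\Hom(\Z[\frac1p],B)=\Ext(\Z[\frac1p],B)=0$. The class of abelian groups with this property is closed under kernels, cokernels and extensions, and its non-zero members have $B\ne pB$.

Define $\widehat E(b)$ like $E(b)$, with $\widehat X$ in place of $X$. Comparing Serre spectral sequences shows that $\Omega X\to\Omega\widehat X$, and then $E(b)\to\widehat E(b)$, are isomorphisms on mod $p$ homology. For $j\ge1$ the evaluation fibration gives exact sequences
\[
0\to\coker(1-b\mid\pi_{j+1}\widehat X)\to\pi_j\widehat E(b)\to\ker(1-b\mid\pi_j\widehat X)\to0 .
\]
So all groups $\pi_j\widehat E(b)$ belong to the class above. By the Hurewicz theorem, $d(b)$ is the least $j$ with $\pi_j\widehat E(b)\neq0$.

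The kernel of $1-b^n$ contains that of $1-b$, and the cokernel of $1-b^n$ maps onto that of $1-b$. This gives the first assertion. If $d(b)=\infty$, then $1-b$ is bijective on every $\pi_j\widehat X$. It is then injective on $\pi_jX\otimes\Fp$, which gives the second.
\end{proof}

\subsection{Iteration in equivariant homology}
The next proposition is the key step. It may be viewed as a twisted mod $p$ relative of Goodwillie's theorem~\cite{Gw}. The model in Step~1 is a variant of the subdivided cyclic bar construction of~\cite{BHM}. Step~2 is a connectivity argument of a kind that goes back to Curtis and Quillen.

\begin{prop}\label{p:frob}
For $i<p$, the map $H_i^{C_p}(E(b))\to H_i^{C_p}(E(b^p))$ vanishes on the kernel of $H_i^{C_p}(E(b))\to H_i^{C_p}(\mathrm{pt})$.
\end{prop}

\begin{proof}
\textbf{Step 1: a simplicial model.}
By Kan's theorem~\cite{Ka} there are a simplicial group $\mathcal G$, free in each degree, and a homotopy equivalence $\kappa:B\mathcal G\to M$. Let $G$ be the identity component of $\mathcal G$. It is connected and free in each degree, and $\kappa$ lifts to a homotopy equivalence $\tilde\kappa:BG\to X$. Let $Gz$, with $z$ a vertex, be the component of $\mathcal G$ which corresponds to $b$.

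For $N\in\{1,p\}$ consider the simplicial groupoid whose objects are the tuples $(g_i)\in(Gz)^N$, with indices taken modulo $N$. A morphism from $(g_i)$ to $(g_i')$ is a tuple $(h_i)\in G^N$ with $g_i'=h_i^{-1}g_ih_{i+1}$. Let $W_N$ be its nerve, a bisimplicial set. Shifting the indices defines an action of $C_p$ on $W_p$, whose fixed point set is the diagonal $W_1$.

The coordinate $h_i$ is a functor to $G$, and $g_i$ is a natural transformation from $h_i$ to $h_{i+1}$ as functors to $\mathcal G$. After composing with $\kappa$ and lifting to $X$, it gives a homotopy $\Theta_i:|W_N|\times[0,1]\to X$ from $\tilde\kappa h_i$ to $b\,\tilde\kappa h_{i+1}$. Define $\Phi_N:|W_N|\to E(b^N)$ by
\[
\Phi_N(w)\Big(\frac{i+t}N\Big)=b^i\,\Theta_i(w,t),\qquad i\in\Z,\quad 0\le t\le1 .
\]
Then $\Phi_p$ is equivariant and restricts to $\Phi_1$ on the fixed point sets. The map $\Phi_1$ takes the fibration $|Gz|\to|W_1|\to BG$ to the evaluation fibration of $E(b)$. On the base it is $\tilde\kappa$, and on the fibre it is one component of the equivalence $|\mathcal G|\to\Omega B\mathcal G\simeq\Omega M$. So $\Phi_1$ is a weak equivalence. It therefore suffices to prove the proposition for the inclusion $W_1\subset W_p$.

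\textbf{Step 2: a filtration.}
Identify $Gz$ with $G$. In nerve degree $r$, $W_p$ is then the simplicial group $(G^{r+1})^p$, and $C_p$ permutes the $p$ factors. Let $J^w\subset\Fp[W_p]$ be, in each bidegree, the $w$-th power of the augmentation ideal of the group algebra. The structure maps of $W_p$ are built from group homomorphisms, multiplication and inversion. All of these preserve the powers of augmentation ideals. So each $J^w$ is an invariant bisimplicial subspace, and we denote its total complex by the same letter. We claim that
\begin{equation}\label{e:conn}
H_i(J^w)=0\qquad\text{for }i<w .
\end{equation}

Let $I$ be the augmentation ideal of the simplicial algebra $A=\Fp[G]$. As $G$ is connected, $H_0(I)=0$. As $G$ is free in each degree, $I$ is a free right $A$-module in each degree. So $I^j\cong I\otimes_AI^{j-1}$ is resolved by the bar complex with terms $I\otimes A^{\otimes s}\otimes I^{j-1}$. By the K\"unneth theorem and induction, $I^j$ has no homology below degree $j$. The same then holds for $I^j/I^{j+1}$.

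Write $J^w_s=\sum_{j_1+\dots+j_s=w}I^{j_1}\otimes\dots\otimes I^{j_s}$. This is the $w$-th power of the augmentation ideal of $\Fp[G^s]$. Filtering it by the first factor gives the quotients $(I^j/I^{j+1})\otimes J^{w-j}_{s-1}$ for $j<w$, and $I^w\otimes A^{\otimes(s-1)}$. By induction on $s$, $J^w_s$ has no homology below degree $w$. Taking $s=p(r+1)$ for all $r$ proves \eqref{e:conn}.

\textbf{Step 3: conclusion.}
In each bidegree,
\[
J^w/J^{w+1}=\bigoplus_{w_1+\dots+w_p=w}U_{w_1}\otimes\dots\otimes U_{w_p},\qquad U_j=J^j_{r+1}/J^{j+1}_{r+1}.
\]
For $0<w<p$ the group $C_p$ permutes these summands freely. Hence $J^1/J^p$ is a complex of free $\Fp[C_p]$-modules, and its equivariant homology is the homology of the coinvariants $(J^1/J^p)_{C_p}$.

Let $U\subset\Fp[W_1]$ be the kernel of the augmentation. It maps to invariant elements of $J^1/J^p$. In a free module the invariants are multiples of $1+\tau+\dots+\tau^{p-1}$, so they vanish in the coinvariants. Thus the composite
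\[
H_i^{C_p}(U)\to H_i^{C_p}(J^1)\to H_i^{C_p}(J^1/J^p)
\]
is zero. By \eqref{e:conn} the second map is injective for $i<p$. So the first map is zero for $i<p$, which proves the proposition.
\end{proof}

\subsection{Smith theory}

\begin{lem}\label{l:smith}
Let $C_p$ act on a space $Z$ with fixed point set $Z_0$, and let $Q\ge m+2$. Suppose that $H_j(Z;\Fp)=0$ for $m<j\le Q$, and that $H_j^{C_p}(Z,Z_0)=0$ for $j=Q-1$ and $j=Q$. Then $H_m^{C_p}(Z_0)\to H_m^{C_p}(Z)$ is injective.
\end{lem}

\begin{proof}
Let $S$ and $S_0$ be the mod $p$ singular complexes of $Z$ and $Z_0$. As a module, $S$ is the sum of $S_0$ and a free module. Put $\delta=1-\tau$ and $\sigma=\delta^{p-1}$. We have the Smith sequences \cite[Chapter~III]{Br}
\[
0\to\delta S\oplus S_0\to S\xrightarrow{\ \sigma\ }\sigma S\to0,\qquad
0\to\sigma S\oplus S_0\to S\xrightarrow{\ \delta\ }\delta S\to0 .
\]
The complex $\sigma S\cong(S/S_0)_{C_p}$ computes $H_*^{C_p}(Z,Z_0)$. For $m<j<Q$ the connecting maps give surjections $H_{j+2}(\sigma S)\to H_{j+1}(\delta S)\to H_j(\sigma S)$. So $H_{m+1}^{C_p}(Z,Z_0)$ is a quotient of $H^{C_p}_{Q-1}(Z,Z_0)$ or of $H^{C_p}_Q(Z,Z_0)$. Hence it vanishes, and the lemma follows from the exact sequence of the pair.
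\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{t:1}}
Suppose that $\A$ has no critical point in $\Lambda_\al M$. By Proposition~\ref{p:cells}(i), $H_q(\Lambda_\al M;\K)=0$ for $q>m$. It remains to show that every $m$-cycle bounds.

Let $\Sigma$ be the support of such a cycle. Choose $s>\max_\Sigma\A$ and put $\ell=\ell(s+3)$, in the notation of \S\ref{s:pen}. Choose a regular value $r$ of $h$ with $r>\ell+\max_{D_\ell}h$ and $r>h(x(0))$ for all $x\in\Sigma$. Let $\psi$ be smooth and zero on $(-\infty,0]$, with $\psi''>0$ on $(0,\infty)$ and $\psi'$ unbounded. For $R\ge1$ put
\[
F_R(x)=\A(x)+R^{-1}\psi\big(R(h(x(0))-r)\big).
\]
We claim that for large $R$, all critical points of $F_R$ in $\{F_R\le s+3\}$ have $\ind^*\le m-1$.

Let $x_R$ be such critical points, for a sequence $R\to\infty$, and put $u_R=R(h(x_R(0))-r)$. Then $u_R>0$, because $\A$ has no critical points. The penalty is bounded by $s+3+C_\al$, so $h(x_R(0))\to r$. The $x_R$ are magnetic geodesic loops of speed $\la$ in a compact set, with lengths in a compact subset of $(0,\ell]$. So a subsequence converges in $C^2([0,1])$ to a magnetic geodesic loop $x\in\Lambda_\al M$. This loop avoids $D_\ell$, hence is free of conjugate points. It has a corner at time $0$, since it is not critical for $\A$. As in \eqref{e:corner},
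\[
\la\|\dot x_R\|^{-1}\big(\dot x_R(0)-\dot x_R(1)\big)=\psi'(u_R)\,\nabla h(x_R(0)).
\]
Therefore $u_R$ has a limit in $(0,\infty)$.

Put $\tilde h(y)=h(y(0))$. In the exponential chart at $x$, the Hessian of $F_R$ at $x_R$ is
\[
D^2\A(x_R)+\psi'(u_R)D^2\tilde h(x_R)+R\psi''(u_R)\big(D\tilde h(x_R)\big)^2 .
\]
The sum of the first two terms converges in norm to a form which is coercive on $V=\{\xi\mid\xi(0)=0\}$. Fix $\eta$ with $dh(\eta(0))\ne0$. On $\xi+t\eta$ with $\xi\in V$, the last term is at least $cRt^2$ for a constant $c>0$. So for large $R$ the Hessian is positive definite on $V\oplus\R\eta$, which has codimension $m-1$. This proves the claim.

Apply Lemma~\ref{l:MP} to $F_R$. The set $\{F_R'\le s+1\}$ contains $\Sigma$, and all critical points in it have index at most $m-1$. So $\Sigma$ lies in a sublevel set with the homotopy type of a complex of dimension at most $m-1$, and the cycle bounds.\qed

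\subsection{Proof of Theorem~\ref{t:2}}
The second part follows at once from Proposition~\ref{p:gap}(i) with $Q=q$. The first part rests on the following statement.

\begin{prop}\label{p:key}
Let $\al$ be aperiodic. If $\widetilde H_*(E(a);\Fp)\ne0$ for a prime $p>m$, then {\rm(H)} is false.
\end{prop}

\begin{proof}
Assume (H). Take $Q\ge\max\{d(a),pm+2\}$, and let $\mathcal S$ be given by Proposition~\ref{p:gap}. Since $\al$ is aperiodic, there is an $n$ such that $\al^{np}$ is neither an element of $\mathcal S$ nor the $p$-th power of one. Then $\al^n\notin\mathcal S$ as well. Put $Z=E(a^{np})$ and $Z_0=E(a^n)$.

By Proposition~\ref{p:gap}(i), these coverings have no homology in the degrees $m<j\le Q$. By Proposition~\ref{p:gap}(ii) and Lemma~\ref{l:smith}, the map $H_m^{C_p}(Z_0)\to H_m^{C_p}(Z)$ is injective. Since $m<p$, Proposition~\ref{p:frob} shows that
\[
\ker\big(H_m^{C_p}(Z_0)\to H_m^{C_p}(\mathrm{pt})\big)=\bigoplus_{i=1}^mH_i(Z_0;\Fp)\otimes H_{m-i}(BC_p;\Fp)
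\]
is zero. As $BC_p$ has homology in every degree, $H_i(Z_0;\Fp)=0$ for $1\le i\le m$. Hence $d(a^n)>Q\ge d(a)$. This contradicts Lemma~\ref{l:powers}.
\end{proof}

If $\K$ has characteristic $p>m$, the theorem follows from Lemma~\ref{l:acyclic} and Proposition~\ref{p:key}.

Let $\K$ have characteristic zero, and assume (H). By Proposition~\ref{p:gap}(i), $\Lambda_\al M$ has a CW model with finitely many $(q+1)$-cells. So $H_q(\Lambda_\al M;\Z)$ is the quotient of a free abelian group by a finitely generated subgroup. It is therefore the direct sum of a free group and a finite group. By (A) the free summand is non-zero, so (A) holds over $\Fp$ for every prime $p$. The previous case now gives a contradiction.\qed

\subsection{Proof of Theorem~\ref{t:3}}
Powers of an aperiodic class are aperiodic. So case (a) follows from Lemma~\ref{l:powers} and Proposition~\ref{p:key}.

For (b) we adapt an argument of Fadell and Husseini~\cite{FH} on the category of free loop spaces. Coefficients are in $\Fp$. A deck transformation $b$ induces a self-map $b_\#$ of $\Omega X$, well defined up to homotopy. The evaluation fibration extends to a fibre sequence
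\[
\Omega X\xrightarrow{\ \partial_b\ }\Omega X\longrightarrow E(b)\longrightarrow X,\qquad\partial_b(\gamma)=\gamma^{-1}\cdot b_\#\gamma .
\]

\textbf{Step 1.} \emph{There are $n_0\in\N$ and classes $u_0,\dots,u_m\in H^{>0}(\Omega X)$ with $u_0\cdots u_m\neq0$, such that $\partial_b^*u_i=0$ for all $i$ and all powers $b$ of $a^{n_0}$.}

Suppose first that $H_*(X)$ is finite. Then $H^*(\Omega X)$ is finite in each degree and non-zero in infinitely many degrees~\cite{Se}. By Borel's theorem it is a tensor product of algebras with one generator \cite[Theorem~7.11]{MM}. So it contains a non-zero product $u_0\cdots u_m$ of classes of positive degree. Some power $a^{n_0}$ acts trivially on $H_*(\Omega X)$ up to the degree of this product. For its powers $b$, the map $\partial_b$ acts in these degrees like the null-homotopic map $\gamma\mapsto\gamma^{-1}\gamma$.

Otherwise let $j$ be the least degree in which $H_j(X)$ is infinite. This module has finite quotients of arbitrarily large dimension. So $H^j(X)$ has subspaces of arbitrarily large dimension which are fixed pointwise by a power of $a$. The groups $H^i(X)$ for $i<j$ and $H^i(\Omega X)$ for $i<j-1$ are finite. By the spectral sequence of the path fibration, the suspension $H^j(X)\to H^{j-1}(\Omega X)$ therefore has finite kernel. We obtain linearly independent suspended classes $u_0,\dots,u_m$ fixed by some $a^{n_0}$. They are primitive, so $\partial_b^*u_i=b_\#^*u_i-u_i=0$. If $w_0,\dots,w_m$ are dual homology classes, primitivity shows that $u_0\cdots u_m$ takes the value $\pm1$ on the Pontryagin product $w_0\cdots w_m$.

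\textbf{Step 2.} Assume (H), and let $Q$ be the degree of $u_0\cdots u_m$. Choose a map $g:W\to\Omega X$ from a complex of dimension $Q$ with $g^*(u_0\cdots u_m)\neq0$. By aperiodicity and Proposition~\ref{p:gap}(i), there is a positive power $b$ of $a^{n_0}$ such that $E(b)$ has a CW model without cells in the dimensions $m<j\le Q$. The composite $W\to E(b)$ deforms into the $m$-skeleton. Hence $W$ is covered by open sets $W_0,\dots,W_m$ on each of which this composite is null-homotopic. Then $g|_{W_i}$ factors through $\partial_b$ up to homotopy, so $g^*u_i$ vanishes on $W_i$. Thus $g^*(u_0\cdots u_m)=0$, a contradiction.\qed

\begin{proof}[Proof of Corollary~\ref{c:BH}]
A virtually polycyclic group is residually finite, so $\al$ is aperiodic. Its integral group ring is Noetherian, and finitely generated modules over this ring are residually finite~\cite{Ja}. As $M$ has the homotopy type of a finite complex, this applies to $H_*(X;\Z)$ and to $H_*(X;\Fp)$. Since $X$ is not contractible, some $\widetilde H_j(X;\Z)$ is non-zero, and so has a non-zero finite quotient. Hence $\widetilde H_j(X;\Fp)\ne0$ for some $p$, and Theorem~\ref{t:3}(b) applies.
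\end{proof}

\appendix

\section{Examples showing that the bounds are optimal}\label{a:ex}

\subsection*{The degree}
Let $M=\R\times T^{m-1}$ with the metric $dr^2+(1+e^r)^2|dy|^2$, and let $\theta=0$. The curvature is non-positive, so (B) holds for all $k>0$. Every non-trivial class $\al$ is aperiodic, and $\Lambda_\al M\simeq T^{m-1}$ has homology in degree $m-1$. Geodesics satisfy $\ddot r=e^r(1+e^r)|\dot y|^2$, so none is closed. This also shows that Corollary~\ref{c:BH} fails for aspherical manifolds.

\subsection*{A warped product}
Let $B$ be a closed manifold with a metric $g_B$ and a $1$-form $\theta$. Give $M=\R\times B$ the metric $dr^2+\cosh^2r\,g_B$ and the pulled back form. Then $\theta$ is bounded and \eqref{e:decay} holds. A magnetic geodesic $(r,y)$ satisfies $\ddot r=\cosh r\sinh r\,|\dot y|^2_{g_B}$, so $r\ddot r\ge0$. If it is closed and non-constant, integration shows that $r$ is constant, and then that $r=0$. So $M$ and $B$ have the same closed magnetic geodesics.

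\subsection*{The energy}
Take $B=(\R/2\pi\Z)^2\times S^2$ with the product metric and $\theta=\sin x\,dy$, where $x,y$ are the coordinates on the torus. Let $\al$ be the class of the $x$-circle. It is aperiodic, and $\Lambda_\al M\simeq T^2\times\Lambda S^2$ has rational homology in every degree.

Since $|\theta|\le1$, we have $c_u(L)\le\frac12$. A rectangle with two sides of length $T$ on $x=\pm\pi/2$ has length $2T+2\pi$ and, suitably oriented, $\int\theta=-2T$. Letting $T\to\infty$ gives $c_u(L)=\frac12$.

The quantity $\mu=\dot y+\sin x$ is conserved on $B$. An orbit in a class $\al^j$ passes through $x=\pi/2$ and $x=-\pi/2$, so $|\mu\pm1|\le\sqrt{2k}$. This is impossible for $k<\frac12$. For $k=\frac12$ it gives $\mu=0$ and $|\dot x|\le|\cos x|$, and then $x$ cannot cross $\pi/2$. So for $0<k\le c_u(L)$ the classes $\al^j$ contain no closed orbit of energy $k$.

\subsection*{The homotopy class}
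Katok's Finsler metrics on $B=\R P^3$ have finitely many closed geodesics~\cite{Zi}. They have the form $|v|_{g_B}+\theta(v)$ with $|\theta|<1$, see~\cite{BRS}. Their geodesics are reparametrized magnetic geodesics of energy $\frac12>c_u(L)$. So $M$ has finitely many closed orbits of this energy. Yet the non-trivial class satisfies (A) over $\mathbb Q$, because $\Lambda_\al M\simeq\R P^3\times\Omega S^3$.

\section{The proof of Lemma~\ref{l:MP}}\label{a:MP}

We follow~\cite{MP}, with Sard's theorem replaced by Wasserman's density lemma \cite[\S4]{Wa}. That lemma says that, on a finite-dimensional manifold with an action of a finite group, every invariant function is a $C^2$-limit of smooth invariant functions whose critical points in a given compact set are non-degenerate.

Let $x$ be a critical point of $F$. Take a chart centred at $x$ in which the stabilizer of $x$ acts linearly, and which is disjoint from its translates by the other elements of $C_N$. Shrink it so that $|F-F(x)|\le1$ on it. Let $V^-\oplus V^0\oplus V^+$ be the spectral splitting of the Hessian at $x$, and let $\Pi$ be the projection onto the finite-dimensional space $V^0$.

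There is a closed product neighbourhood $U_x=U'\times U''\subset V^0\times(V^-\oplus V^+)$ of $x$, invariant under the stabilizer, on which every invariant function $F_1$ sufficiently $C^2$-close to $F$ has the following two properties.
\begin{itemize}
\item[(1)] Its second derivative is negative definite on $V^-$ and positive definite on $V^+$.
\item[(2)] Its gradient is a proper map, and the equation $(1-\Pi)\nabla F_1=0$ defines a smooth graph over $U'$.
\end{itemize}
The stabilizer of a point of $U_x$ is contained in that of $x$. So (1) gives the index inequalities of the lemma for the critical points of $F_1$ in $U_x$.

Let $\bar F_1$ be the restriction of $F_1$ to the graph, viewed as a function on $U'$. For a function $\varphi$ on $V^0$, the critical points of $F_1+\varphi\circ\Pi$ in $U_x$ correspond to those of $\bar F_1+\varphi$, and non-degeneracy is preserved. By the density lemma, an arbitrarily $C^2$-small invariant $\varphi$ makes all of them non-degenerate. Multiply $\varphi\circ\Pi$ by a fixed invariant cut-off function supported in the chart and equal to $1$ near $U_x$, and extend it $C_N$-invariantly. This is an arbitrarily small invariant perturbation of $F_1$ with no degenerate critical point in $C_NU_x$. By (2), this property survives all sufficiently small further perturbations.

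By Proposition~\ref{p:PS}, the critical set of $F$ is compact in each sublevel set. So it is covered by the interiors of sets $C_NU_{x_1},C_NU_{x_2},\dots$, in such a way that each sublevel set meets only finitely many of the charts. Outside these sets, $\|dF\|$ is bounded away from zero on each sublevel set. Perform the perturbations one after the other. Choose them so small that their sum is at most $1$ in absolute value, and that these lower bounds, properties (1) and (2), and the non-degeneracy already achieved all persist. The resulting functional $F'$ has only non-degenerate critical points, each lying in some $C_NU_{x_i}$. It satisfies the Palais--Smale condition by (2).\qed

\end{document}
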